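# Finite-time vacuum formation for the quantum drift-diffusion (Derrida–Lebowitz–Speer–Spohn) equation on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Derrida–Lebowitz–Speer–Spohn (DLSS) equation does not preserve strict positivity. For every $\alpha\in(0,1/4)$ and every sufficiently large dimension, we construct a bounded convex domain and a smooth, uniformly positive datum whose solution with Neumann conditions satisfies $\sqrt\varrho\asymp(|x|^4+T-t)^\alpha$. There is no forcing, potential or weight, and the vacuum appears at a conical boundary point. The singularity is modelled on an exact backward self-similar solution in a convex cone. We first find its profile in the limit of infinite dimension, as a convergent power series in time. A quadratic interaction sustains a non-radial mode, and a quintic interaction, tuned through the shape of the cone, fixes the exponent. Positivity at interior points, and in particular in dimension one, remains open.

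## 1 Introduction

The DLSS equation [DLSS] for a density $\varrho\ge0$ on a convex domain $\Omega\subset\mathbb R^d$ is
$$\partial_t\varrho=-2\,\nabla\cdot\Big(\varrho\,\nabla\frac{\Delta\sqrt\varrho}{\sqrt\varrho}\Big).$$
For $u=\sqrt\varrho$, with no-flux conditions, it becomes
$$\partial_tu+\Delta^2u=\frac{(\Delta u)^2}{u}\ \text{ in }\Omega,\qquad \partial_{\mathbf n}u=\partial_{\mathbf n}\Delta u=0\ \text{ on }\partial\Omega.\tag{1.1}$$
The linear part does not preserve positivity. The right-hand side is nonnegative and singular at $u=0$, and the question is whether it always keeps $u$ away from zero.

### 1.1 Well-posedness and the positivity problem

Bleher, Lebowitz and Speer [BLS] showed on the circle that positive data give solutions which are classical as long as they stay positive. Whether they stay positive has been open since; see the discussion in [MO]. The answer is affirmative near equilibrium [CCT, BG], and the support of weak solutions spreads with infinite speed [F2].

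For general data the theory has been built so as to allow a vacuum. Nonnegative weak solutions were constructed in [JP, JM] and, as the Wasserstein gradient flow of the Fisher information, in [GST]. Fischer [F1] found a uniqueness class.

Recently Matthes, Savaré and Schlichting [MSS] proved that (1.1) generates a canonical contraction semigroup $\mathsf S_t$ on $L^2_+(\Omega)$, for every bounded convex $\Omega$ in every dimension. Classical solutions are trajectories of $\mathsf S_t$ [MSS, §4.1]. Their theory starts from the *smooth core*. It consists of the uniformly positive $u\in C^\infty(\Omega)$ such that $u$ and $\Delta u$ are Lipschitz and satisfy the Neumann condition, and $\Delta^2u$ is bounded. They allow for such data reaching the vacuum, but no example is given.

### 1.2 Self-similar solutions and the limit of large dimension

Put $\tau=T-t$ and $s=|x|^2/(2d)$. On a thin cone, the Laplacian converges as $d\to\infty$ to
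$$\Delta_\infty=\partial_s-\frac gs\,\mathsf L,\tag{1.2}$$
where $\mathsf L\ge0$ acts on the cross-section and $g$ is its spectral gap. For radial functions, the limit of (1.1) is the heat equation $\partial_\tau\log u=\partial_s^2\log u$. It has many self-similar solutions. The ones that we can continue to finite $d$ are those that are analytic in $\tau$ at $\tau=0$, and in the radial class these are constant.

For large $g$, the first angular mode comes exponentially close to having an analytic solution. An exponentially small quadratic term can then close the gap. The resulting solution forces the radial mode, and this forcing is dominated by terms of degree five, whose sign depends on the cross-section.

### 1.3 Main results

**Theorem 1.1 (Vacuum formation).** *Let $\alpha\in(0,1/4)$. For every sufficiently large $d$ there are a bounded convex domain $\Omega\subset\mathbb R^d$ with $0\in\partial\Omega$, a datum $u_0$ in the smooth core and constants $T,C>0$ with the following property. The function $u(t)=\mathsf S_tu_0$ is a classical solution of (1.1) for $t<T$, and on $\Omega\times[0,T]$*
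$$C^{-1}(|x|^4+T-t)^\alpha\le u(x,t)\le C(|x|^4+T-t)^\alpha .$$

**Theorem 1.2 (Self-similar vacuum).** *For the same $\alpha$ and $d$ there is a convex cone $K\subset\mathbb R^d$ on which (1.1) has a solution $(-t)^\alpha U(x/(-t)^{1/4})$, $t<0$, with $U(y)\asymp(1+|y|)^{4\alpha}$.*

Two consequences are immediate.

- *No Harnack inequality.* The semigroup $\mathsf S_t$ does not leave the smooth core invariant, and $\inf_\Omega \mathsf S_tu_0$ admits no positive lower bound in terms of $u_0$, $t$ and $\Omega$.
- *Arbitrary rates.* Tensor products of solutions of (1.1) are solutions. Using $\Omega^k$, every rate $\varrho(0,t)\asymp(T-t)^\gamma$ with $\gamma>0$ occurs on some bounded convex domain.

**What is new.** To our knowledge, Theorem 1.1 is the first example, in any dimension, of a positive solution of the unforced DLSS equation that reaches zero. Rupture is known for thin-film equations with small mobility exponent [BBD, TF]. A singularity in high dimension has been announced for the Calabi flow, another contractive flow of fourth order [OAI]. We use neither result.

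The selection of the profile in Section 3 appears to be new. It is related in spirit to the interplay of non-normal amplification and weak nonlinearity in shear flows [TTRD]. We also borrow entropy estimates along an adjoint equation [E], a logarithmic Gronwall argument [BKM] and the Mellin analysis of conical points [K].

The result has two limitations. The dimension given by the proof is very large, and we do not estimate it. The vacuum forms at a corner, so the original one-dimensional problem of [BLS] is not settled here.

**Structure of the paper.** Section 2 introduces the cones and the linear solution operator. Section 3 solves the limit problem. Section 4 passes to finite dimension and proves Theorem 1.2. Section 5 proves Theorem 1.1. The appendices contain the choice of the cross-section and the dimension-free estimates.

**Main notation**

| | |
|---|---|
| $\varpi,\ \bar f,\ \Pi f$ | weight on $[0,\pi]$, mean $\int f\varpi\,d\theta$, and $f-\bar f$ |
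| $\mathsf L,\ \Gamma,\ \varphi$ | angular operator, its carré du champ, its first nonconstant eigenfunction |
| $\zeta=s^2+\tau$ | parabolic gauge |
| $X_b,\ \dot X_b$ | functions bounded by $C\zeta^b$, and the homogeneous ones among them |
| $\mathcal G$ | solution operator of $-\partial_\tau+\Delta^2$ |
| $N(u)$ | $(\Delta u)^2/u$ |

## 2 Preliminaries: the linear equation on convex cones

We fix $\alpha\in(0,1/4)$. The remaining parameters are chosen in this order: the weights, then $g$, then $d$, then $\delta$.

### 2.1 Thin cones

Let $\varpi$ be a smooth positive probability density on $[0,\pi]$ with $(\log\varpi)''<0$. Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\varpi^{-1}(\varpi f')'$. Set
$$\mathsf Lf=-\frac{(\varpi f')'}{\lambda_1\varpi},\qquad\Gamma(f,\tilde f)=\frac{f'\tilde f'}{\lambda_1},\qquad \mathsf L\varphi=\varphi,\quad\overline{\varphi^2}=2,\quad\varphi(0)>0 .$$
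With $\vartheta^2=\lambda_1/(2dg)$ and $0<\delta\le1$, define
$$K_\delta=\big\{(r\cos\vartheta\theta,\ r\sin\vartheta\theta,\ x')\in\mathbb R^2\times\mathbb R^{d-2}:\ r>0,\ 0<\theta<\pi,\ |x'|<\delta r\varpi(\theta)^{1/(d-2)}\big\}.$$
This cone is convex if $\vartheta<1$ and $f=\varpi^{1/(d-2)}$ satisfies $f''+\vartheta^2f\le0$, that is,
$$(\log\varpi)''+\frac{((\log\varpi)')^2}{d-2}+\frac{(d-2)\lambda_1}{2dg}\le0 .$$
This holds for large $g$ and $d$.

We use the coordinates $s=r^2/(2d)$, $\theta$ and $x'/(\delta rf(\theta))$, so that all the cones are identified with one product space. As $\delta\downarrow0$ they collapse to the planar sector $K_0$ with measure $r^{d-1}\varpi\,dr\,d\theta$. Its Neumann Laplacian is
$$\Delta_d=\partial_s+\epsilon s\,\partial_s^2-\frac gs\mathsf L,\qquad\epsilon=\frac2d.\tag{2.1}$$
Operators on $K_0$ act on the product space after averaging over the third coordinate.

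### 2.2 Kernel estimates

The closures of the $K_\delta$, $0\le\delta\le1$, and of bounded convex domains are $\mathrm{RCD}(0,d)$ spaces. We use three known facts about such spaces.

1. The heat kernel and its gradient satisfy Gaussian bounds depending only on $d$ [JLZ]. Consequently, for an even Schwartz function $m$, the kernel of $m(t\sqrt{-\Delta})$ and $t$ times its gradient are bounded by $C_n|B(x,t)|^{-1}(1+|x-y|/t)^{-n}$ for every $n$. The constant $C_n$ is controlled by a Schwartz seminorm of $m$ [KP, §3].
2. The wave equation propagates with speed at most one [CS].
3. Heat kernels converge locally uniformly under pointed measured Gromov–Hausdorff convergence [AHT, §3].

Let $P_k(t)=\Delta^ke^{-t\Delta^2}$. By the first fact, if $|f|\le(s^2+\tau')^b$ and $t\le\tau'$, then
$$|P_k(t)f|+t^{1/4}|\nabla P_k(t)f|\le Ct^{-k/2}(s^2+\tau')^b.\tag{2.2}$$
The kernels of $P_k(t)$ depend continuously on $(\varpi,\delta)$, including at $\delta=0$. To see this, approximate $\lambda^ke^{\lambda-\lambda^2}$ uniformly by polynomials in $e^{-\lambda}$ and use the third fact.

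### 2.3 The solution operator

Let $X_b$ be the space of functions on $K_\delta\times\{\tau>0\}$ with finite norm $\sup\zeta^{-b}|f|$. Let $\dot X_b$ be the subspace of functions that are *homogeneous of degree $b$*, meaning $f(\lambda x,\lambda^4\tau)=\lambda^{4b}f(x,\tau)$. We call $f\in\dot X_b$ *regular* if $\partial_\tau^jf\in\dot X_{b-j}$ for all $j$.

For $0<\beta<1/4$ and $F\in X_{\beta-1}$, set
$$\mathcal GF(x,\tau)=\int_0^\infty\Big[\mathbf 1_{\tau'>\tau}\big(P_0(\tau'-\tau)F(\tau')\big)(x)-\big(P_0(\tau')F(\tau')\big)(0)\Big]d\tau'.$$
This is a mild solution of $-\partial_\tau\phi+\Delta^2\phi=F$.

**Lemma 2.1.**

(a) *The operators $\mathcal G$, $\nabla\mathcal G$, $\Delta\mathcal G$ are bounded from $X_{\beta-1}$ to $X_\beta$, $X_{\beta-1/4}$, $X_{\beta-1/2}$. On $\{\frac12\le\zeta\le2\}$, the $C^{1/4}$ norms of $\mathcal GF$ and $\Delta\mathcal GF$ are at most $C\|F\|$.*

(b) *On $\dot X_{\alpha-1}$, the operators $\mathcal G$ and $\Delta\mathcal G$ are compact and depend continuously on $(\varpi,\delta)$ in operator norm.*

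(c) *If $F\in\dot X_{\alpha-1}$ is of class $C^\gamma$ in $\tau$, uniformly on $\{\frac12\le\zeta\le2\}$, then $\mathcal GF$ and $\Delta\mathcal GF$ are of class $C^{\gamma+1/4}$ in $\tau$ there.*

*Proof.* By scaling, assume $\frac12\le\zeta\le2$. For $\tau'\le4$, (2.2) bounds the two terms of the integrand by $C$ and $C\tau'^{\,\beta-1}$. For $\tau'\ge4$ their difference is $O(\tau'^{\,\beta-5/4})$. In
$$\Delta\mathcal GF=\int_0^\infty P_1(t)F(\tau+t)\,dt$$
the integrand is $O(t^{-1/2}(1+t)^{\beta-1})$. In both integrals a gradient costs a factor $t^{-1/4}$, where $t=\tau'-\tau$.

Let $D_h$ be the forward difference in $\tau$. For $k=0,1$,
$$D_h^{m+1}\Delta^k\mathcal GF=\int_0^\infty\big[\mathbf 1_{t>h}P_k(t-h)-P_k(t)\big]D_h^mF(\tau+t)\,dt .$$
Since $\partial_tP_k=-P_{k+2}$, this integral gains a factor $h^{1/2}$. This proves (a) and (c).

Compactness follows from (a). By the bounds above, the integrals can be truncated to compact sets with $\tau'-\tau$ bounded below, with uniformly small error. On these sets the kernels converge uniformly, which proves (b). ∎

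We look for positive $u\in\dot X_\alpha$ and $c\in\mathbb R$ solving the auxiliary problem
$$-\partial_\tau u+\Delta^2u=N(u)+c\,\frac u\zeta,\qquad\mathsf n(u)=1.\tag{2.3}$$
Here $\mathsf n(u)$ is the unweighted average of $u(\cdot,1)$ over $\{1<s<2\}$ in the product coordinates. In the end we choose the cone so that $c=0$.

## 3 The profile in infinite dimension

Call $f\in\dot X_b$ *analytic* if, for some $\rho_0>0$, it extends holomorphically in $\tau$ to $|\tau-1|<\rho_0(1+s)^2$ with $|f|\le C(1+s)^{2b}$. Such a function is $s^{2b}$ times a power series in $\tau/s^2$ that converges near $0$, and it is determined by this series.

**Theorem 3.1.** *There is a smooth family of weights $\varpi_\mu$, $\mu\in[-1,1]$, such that for all large $g$, problem (2.3) with $\Delta=\Delta_\infty$ has positive solutions $(u^\circ_\mu,c^\circ_\mu)$ with the following properties. Write $w^\circ=\Delta_\infty u^\circ$.*

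(a) *The functions $u^\circ$, $1/u^\circ$, $w^\circ$ are analytic, uniformly in $\mu$. The triple $(u^\circ,w^\circ,c^\circ)\in\dot X_\alpha\times\dot X_{\alpha-1/2}\times\mathbb R$ is continuous in $\mu$.*

(b) *$c^\circ_{-1}>0>c^\circ_1$.*

(c) *The linearization of (2.3) at $(u^\circ,c^\circ)$ has no nonzero solution $(\phi,\dot c)$ with $\phi\in\dot X_\alpha$ and $\Delta_\infty\phi$ both analytic.*

### 3.1 The Taylor recursion

Put $h=1/g$, $z=g\tau/s^2$, $\xi_j=2hj$, and
$$u=s^{2\alpha}e^{y},\qquad\frac{\Delta_\infty u}{u}=-\frac gsW,\qquad(y,W)=\sum_{j\ge0}(y_j,W_j)(\theta)\,z^j .$$
With $V=\Delta_\infty u/u$, the equation in (2.3) reads
$$\partial_\tau\log u=\Delta_\infty V+\frac{2g}s\Gamma(\log u,V)-\frac c\zeta.$$
In terms of the coefficients it becomes
$$\begin{aligned}(\xi_j+\mathsf L)y_j-W_j&=\Gamma(y,y)_j+2\alpha h\,\delta_{j0},\\(\xi_j+h+\mathsf L)W_j-h(j+1)y_{j+1}&=2\Gamma(y,W)_j+ch^2(-h)^j.\end{aligned}\tag{3.1}$$
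The nonlinear terms do not involve the means. Hence $\mathbf y=(\Pi y,\Pi W)$ solves a closed system, which contains neither $\alpha$ nor $c$.

Suppose that $\mathbf y$ is a convergent solution of that system, and set
$$n_j=(\xi_j+h)\overline{\Gamma(y,y)_j}+2\overline{\Gamma(y,W)_j},\qquad\Sigma=\sum_{j\ge0}\frac{g^{j+2}j!}{(2j+1)!}\,n_j .$$
The means satisfy
$$2j(2j+1)h^2\bar y_j-h(j+1)\bar y_{j+1}=n_j+2\alpha h^2\delta_{j0}+ch^2(-h)^j.$$
After multiplication by $g^{j+2}j!/(2j+1)!$, the left side telescopes. A convergent solution $\bar y$ therefore exists if and only if
$$\Sigma+2\alpha+c\sum_{j\ge0}\frac{(-1)^jj!}{(2j+1)!}=0,\tag{3.2}$$
and it is unique up to the constant $\bar y_0$. The last sum is positive, so (3.2) determines $c$.

The size and sign of $\Sigma$ will be governed by the following coefficient. Let $\xi'=(1+\sqrt5)/4$, so that $(1+\xi')^2=5\xi'^2$. Start from $(v_1,\omega_1)=(\varphi,(1+\xi')\varphi)$ and put
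$$f_n=\sum_{i+k=n}\Gamma(v_i,v_k),\qquad\tilde f_n=2\sum_{i+k=n}\Gamma(v_i,\omega_k).$$
For $n=2,3,4$, define mean-zero functions $v_n,\omega_n$ by
$$(n\xi'+\mathsf L)v_n-\omega_n=\Pi f_n,\qquad(n\xi'+\mathsf L)\omega_n-n(1+\xi')^2v_n=\Pi\tilde f_n.\tag{3.3}$$
This system is uniquely solvable because $(n\xi'+1)^2-n(1+\xi')^2=(n-1)(n\xi'^2-1)>0$. Finally, let $S$ be the mean of $5\xi'f_5+\tilde f_5$.

**Lemma 3.2 (Choice of the cross-section).** *There is a smooth family $\varpi_\mu$ as in §2.1 such that $\mathsf L$ has spectrum in $\{0,1\}\cup[3,\infty)$, $\overline{\varphi^3}>0$, and $S$ has the sign of $\mu$.*

The proof is in Appendix A. From now on, all estimates are uniform in $\mu$.

### 3.2 The linear recursion

Let $\|\cdot\|_R$ be the norm $\sum_jR^j\|\cdot\|$ on series with mean-zero coefficients. The coefficients are measured in $D(\mathsf L)\subset H^2$ for unknowns and in $H^1$ for sources. The bilinear map
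$$\mathcal B(\mathbf y,\tilde{\mathbf y})=\Pi\big(\Gamma(y,\tilde y),\,2\Gamma(y,\tilde W)\big)$$
is bounded in these norms.

Replace the right side of (3.1) by a mean-zero source $\mathbf f=(f,\tilde f)$. The second equation gives $W_j$ in terms of $y_{j+1}$ and $\tilde f_j$, with uniform bounds. Eliminating $W_j$, and writing $Q_j=(\xi_j+\mathsf L)(\xi_j+h+\mathsf L)$, we get
$$y_j=T_jy_{j+1}+\mathsf b_j,\qquad T_j=h(j+1)Q_j^{-1},\qquad\mathsf b_j=(\xi_j+\mathsf L)^{-1}f_j+Q_j^{-1}\tilde f_j.\tag{3.4}$$
Since $T_j\to0$ as $j\to\infty$, a convergent source has exactly one convergent solution. We denote it by $\mathcal K\mathbf f$.

On the mode $\varphi$, the homogeneous recursion has the divergent solution
$$e_0=1,\qquad\frac{e_{j+1}}{e_j}=\frac{(1+\xi_j)(1+\xi_j+h)}{h(j+1)}.$$
Define
$$R(\xi)=\frac{\xi}{2(1+\xi)^2}=R(1/\xi),\qquad H(\xi)=\frac12\int_0^\xi\log\frac{R(\xi)}{R(x)}\,dx=\log(1+\xi)-\frac\xi2 .$$
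We write $x\approx e^{gb}$ if $\log x=gb+O(\log g)$.

Fix $\xi\in[0.7,0.9]$ and $R=R(\xi)$. The sequence $e_jR^j$ increases up to an index $j_-=g\xi/2+O(1)$, decreases up to $j_+=g/(2\xi)+O(1)$, and then increases. By Stirling's formula,
$$e_{j_-}R^{j_-}\approx e^{gH(\xi)},\qquad e_{j_+}R^{j_+}\approx e^{gH(1/\xi)}.\tag{3.5}$$
Let $\mathbf E_\xi$ be the polynomial with coefficients $e_j\big(\mathbf 1_{j\le j_+},\,(1+\xi_j)\mathbf 1_{j<j_+}\big)\varphi$. Let $b_i\varphi$ be the component of $\mathsf b_i$ along $\varphi$, and set
$$\ell_\xi(\mathbf f)=\sum_{i\ge j_-}b_i/e_i .$$

**Lemma 3.3.** *We have $\mathcal K\mathbf f=\mathcal R_\xi\mathbf f+\ell_\xi(\mathbf f)\mathbf E_\xi$, where*
$$\|\mathcal R_\xi\mathbf f\|_R\le Cg\|\mathbf f\|_R,\qquad\sum_{i\ge j_-}\frac{|b_i|}{e_i}\le\frac{C\|\mathbf f\|_R}{e_{j_+}R^{j_+}} .$$

*Proof.* On the spectral subspace $\mathsf L\ge3$ we have $\|T_j\|\le\frac1{24}+h\le R/2$, so (3.4) is solved by a Neumann series.

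On the mode $\varphi$ the solution is $e_j\sum_{i\ge j}b_i/e_i$. After subtracting $\ell_\xi(\mathbf f)e_j\mathbf 1_{j\le j_+}$, the remaining indices $i$ lie between $j$ and $j_-$ if $j\le j_+$, and satisfy $i\ge j$ if $j>j_+$. In both cases $e_jR^j\le e_iR^i$. For $j\ge Cg$ the sequence $e_jR^j$ at least doubles at each step. Summing over $j$ gives the first bound. The second holds because $e_iR^i\ge e_{j_+}R^{j_+}$ for $i\ge j_-$. ∎

### 3.3 A self-sustained angular mode

We use Lemma 3.3 at two radii. Unprimed symbols $R,\mathcal R,\ell,\mathbf E,j_\pm$ refer to $\xi=1/\sqrt2$, for which $1/\xi=2\xi$. Primed symbols refer to $\xi'$. Put
$$\eta=H(\xi)-H(2\xi),\qquad a=H(\xi)+\eta=\log\frac{1+\sqrt2}2 .$$
We need four numerical inequalities:
$$\begin{gathered}\eta=0.006979\ldots>0,\qquad H(\xi')=0.188275\ldots>a=0.188226\ldots,\\ \xi\log\frac{R'}R=0.0132\ldots<2\eta,\qquad\frac1{4R}-6\eta=2.0187\ldots<\frac1{4R'}=2.0225\ldots\end{gathered}\tag{3.6}$$

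**Proposition 3.4.** *For large $g$, the equation $\mathbf y=\mathcal K\mathcal B(\mathbf y,\mathbf y)$ has a solution, continuous in $\mu$, of the form $\mathbf y=\sum_{n\ge1}\mathbf y^{(n)}$, where*
$$\mathbf y^{(1)}=A\mathbf E,\qquad\mathbf y^{(n)}=\mathcal R\mathbf f^{(n)},\qquad\mathbf f^{(n)}=\sum_{i+k=n}\mathcal B(\mathbf y^{(i)},\mathbf y^{(k)}).$$
*Here $0<A\approx e^{-ga}$ and $\|\mathbf y^{(n)}\|_R\le(g^Ce^{-g\eta})^n$. The linearized equation has no nonzero solution with positive radius of convergence.*

*Proof.* The equation is equivalent to the pair
$$\mathbf y=A\mathbf E+\mathcal R\mathcal B(\mathbf y,\mathbf y),\qquad A=\ell(\mathcal B(\mathbf y,\mathbf y)).$$

Let $q=\ell(\mathcal B(\mathbf E,\mathbf E))$. Since $\overline{\Gamma(\varphi,\varphi)\varphi}=\frac12\overline{\varphi^3}>0$, the number $q$ is a sum of the terms $e_ie_k/e_{i+k}$ with $i,k\le j_+$ and $i+k\ge j_-$, with positive coefficients of order one. Lemma 3.3 bounds $q$ from above. The term $i=k=j_-$ bounds it from below, because $2j_-=j_++O(1)$. By (3.5), $q\approx e^{ga}$.

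For complex $|A|\le2/q$ we have $\|A\mathbf E\|_R\le g^Ce^{-g\eta}$. The first equation is therefore solved by the stated series $\mathbf y(A)$. After division by $A$, the second equation becomes $1=qA+O(g^Ce^{-g\eta})$, with a holomorphic error. By Rouché's theorem it has exactly one root, which is real and simple.

A solution $\dot{\mathbf y}$ of the linearized equation with $\|\dot{\mathbf y}\|_R<\infty$ is a multiple of $\partial_A\mathbf y$. It vanishes because the root is simple.

Suppose only that $\|\dot{\mathbf y}\|_{R_1}<\infty$ for some $R_1<R$. Let $\dot{\mathbf f}=\mathcal B(\mathbf y,\dot{\mathbf y})+\mathcal B(\dot{\mathbf y},\mathbf y)$. The norm of $(\xi_j+\mathsf L)^{-1}:H^1\to H^2$ tends to zero as $j\to\infty$. So (3.4) gives
$$\|\dot{\mathbf y}_j\|\le o(1)\big(\|\dot{\mathbf y}_{j+1}\|+\|\dot{\mathbf y}_{j+2}\|+\|\dot{\mathbf f}_j\|+\|\dot{\mathbf f}_{j+1}\|\big).$$
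Sum this with the weights $R^{\min(j,n)}R_1^{(j-n)_+}$. In these norms the map $\dot{\mathbf y}\mapsto\dot{\mathbf f}$ is bounded by $C\|\mathbf y\|_R$, so the tail is absorbed uniformly in $n$. Letting $n\to\infty$ gives $\|\dot{\mathbf y}\|_R<\infty$. ∎

### 3.4 The forcing of the radial mode

**Proposition 3.5.** *If $S\neq0$, then $\Sigma/S\to+\infty$ as $g\to\infty$.*

*Proof.* *Step 1 (concentration).* Let
$$Z=A\sum_{j\le j'_+}e_jR'^j,\qquad p_j=Z^{-1}Ae_jR'^j\,\mathbf 1_{j\le j_+'}.$$
Then $Z\approx e^{g(H(\xi')-a)}$, which is exponentially large by (3.6). Near $j'_-$ we have $p_{j+1}/p_j=R'/R(\xi_j)+O(h)$. Thus the probability sequence $p$ is concentrated at $j=g\xi'/2+O(\sqrt g)$. It has exponentially small mass outside any neighbourhood of $\xi_j=\xi'$, and $\sum_j|p_{j+1}-p_j|\to0$.

Say that a series $\mathbf x$ has *type* $(n,\mathbf v)$ if the errors
$$Z^{-n}R'^j\mathbf x_j-p^{*n}_j\mathbf v$$
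tend to zero in $\ell^1$, and are exponentially small in $\ell^1$ outside every fixed neighbourhood of $\xi_j=n\xi'$. We claim that $\mathbf y^{(n)}$ has type $(n,(v_n,\omega_n))$ for $n\le4$. All these series are polynomials.

For $n=1$, the polynomial $A\mathbf E'$ has this type. Since $e_jR'^j$ increases for $j\ge j'_+$,
$$\|A(\mathbf E-\mathbf E')\|_{R'}\le CgAe_{j_+}R'^{j_+}\approx e^{g(\xi\log(R'/R)-2\eta)},$$
which is exponentially small by (3.6).

Let $2\le n\le4$. By induction, $\mathbf f^{(n)}$ has type $(n,\Pi(f_n,\tilde f_n))$. Lemma 3.3 at both radii gives
$$\mathbf y^{(n)}=\mathcal R'\mathbf f^{(n)}+\ell'(\mathbf f^{(n)})\mathbf E'-\ell(\mathbf f^{(n)})\mathbf E .$$
Since $j'_-\ge j_-$, the second estimate of that lemma at radius $R$ bounds both functionals by $g^Ce^{-g(2\eta+H(2\xi))}\le g^{C'}A$. The last two terms are therefore $O(g^{C}Z)$ in $\|\cdot\|_{R'}$, which is exponentially small compared with $Z^n$.

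The operator $\mathcal R'$ has norm $O(g)$, so we may discard the part of $\mathbf f^{(n)}$ away from $\xi_j=n\xi'>1.6$. For $\xi_j\ge1.4>1/\xi'$, the norms $\|T_j\|/R'$ are bounded by a constant smaller than one. In this range $\mathcal R'$ is the uniformly convergent Neumann series of (3.4), and what it transmits to $\xi_j<1.4$ is exponentially small. In each term of the series we may replace $\xi_j$ by $n\xi'$ and $p^{*n}_{j+k}$ by $p^{*n}_j$. Since $\xi'/(2R')=(1+\xi')^2$, the limit is the solution of (3.3). This proves the claim.

*Step 2 (summation).* Let
$$m_j=\frac{g^jj!}{(2j+1)!}R'^{-j},\qquad m_*=\max_j m_j .$$
We have $m_{j+1}/m_j=g/(2R'(2j+3))$. Hence $m_*\approx e^{g/(4R')}$, and the maximum is attained at $\xi_j=1/(2R')+O(h)=5\xi'+O(h)$. Within $O(\sqrt g)$ of this index, $m_j$ is comparable to $m_*$. Therefore
$$\sum_jm_jp_j^{*5}\ge m_*/C.$$

Split $\Sigma$ according to the degree in $A$. By Step 1, the degrees $2,3,4$ contribute $O(g^2m_*Z^4)$, and degree $5$ contributes
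$$g^2Z^5\Big(S\sum_jm_jp_j^{*5}+o(m_*)\Big).$$
The degrees $n\ge6$ are estimated at radius $R$. They contribute at most $g^Ce^{g(1/(4R)-6\eta)}$, which is $o(m_*)$ by (3.6). Since $Z\to\infty$, degree $5$ dominates. ∎

We now fix $g$ large. By (3.2) and Lemma 3.2, property (b) of Theorem 3.1 holds. We have a solution for small $\tau/s^2$, and it remains to continue it.

### 3.5 Continuation to the vertex

Let $U$, $w$ and $V=w/U$ be the values of $u$, $\Delta_\infty u$ and $\Delta_\infty u/u$ at $\tau=1$. They are defined for $s\ge s_1$, with $s_1$ large. In this subsection put
$$s=s_1e^{-t},\qquad M=g\mathsf L,\qquad \kappa=\alpha+\frac c{1+s^2}.$$
The equation becomes the forward parabolic system
$$U_t+MU=-sw,\qquad w_t+Mw=-s\big(w^2/U+\kappa U+\tfrac12U_t\big).\tag{3.7}$$
After substituting the first equation into the second, it is semilinear. It is locally well posed for $(U,w)\in D(M)\times H^1$ with $U>0$, and its solutions are analytic in $t$ [H, Ch. 3].

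**Proposition 3.6.** *The solution of (3.7) is global. It is bounded in $H^2\times H^1$, and $U$ is bounded away from zero.*

*Proof.* Let $Y=\log U$, and set
$$m(t)=2+\sup_{[0,t]}\|V\|_\infty,\qquad I(t)=1+\int_0^tsm .$$
The maximum principle gives $|Y|\le CI$. Thus $U$, $w$ and $w^2/U$ are bounded by $m^2e^{CI}$. On unit time intervals, maximal regularity bounds $U_t$ in $L^4(L^2)$. Parabolic smoothing then bounds $w$ in $H^1$, and afterwards $U$ in $H^2$. So
$$\|U\|_{H^2}+\|w\|_{H^1}+\|V\|_{H^1}\le m^Ce^{CI}.\tag{3.8}$$

With $\mathcal L=\partial_t+M-2g\Gamma(Y,\cdot)$, we have
$$\mathcal LY=-g\Gamma(Y,Y)-sV,\qquad\mathcal LV=-s\big(\kappa+\tfrac12Y_t\big).$$
Fix $t_1$. Let $f$ solve the adjoint equation $\mathcal L^*f=0$ on $[0,t_1]$, with a smooth probability density $f_1$ as terminal value. All integrals are taken against $\varpi\,d\theta$. Testing the equation for $Y$ with $f$ gives
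$$\iint f\,\Gamma(Y,Y)\le CI.$$
The entropy of $f$ is nonnegative and satisfies
$$-\frac d{dt}\int f\log f\le-\frac g2\int\frac{\Gamma(f,f)}f+2g\int f\,\Gamma(Y,Y).$$
Hence $\iint\Gamma(f,f)/f\le C(I+\log\|f_1\|_\infty)$. Moreover,
$$\int fY_t=\int\big(-g\Gamma(f,Y)+gf\,\Gamma(Y,Y)-sfV\big).$$
Testing the equation for $V$ with $f$ and using the Cauchy–Schwarz inequality, we obtain
$$\Big|\int f_1V(t_1)\Big|\le C\big(I+\log\|f_1\|_\infty\big).$$

Spread $f_1$ over an interval of length $(1+\|V(t_1)\|_{H^1})^{-2}$ containing a maximum point of $|V(t_1)|$. The oscillation of $V(t_1)$ on this interval is bounded. By (3.8), $m\le C(I+\log m)$, and so $m\le CI$. Since $\int_0^\infty s\,dt<\infty$, Gronwall's lemma bounds $m$ and $I$ for all times. ∎

*Proof of Theorem 3.1.* Apply local analytic solvability along the bounded orbit. This extends $(U,w)$ boundedly to a strip $|\operatorname{Im}t|<\gamma$, with $1/U$ bounded. Together with the power series for large $s$, it gives the analyticity in (a).

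The right sides of (3.7) are $O(s)$, and $M$ has spectral gap $g>1$. So $U$ and $w$ converge to constants as $s\to0$, uniformly in $\mu$. Continuous dependence on compact intervals then gives the continuity in (a). We multiply $u$ by a constant to achieve $\mathsf n(u)=1$.

For (c), the linearized equations show that the Taylor coefficients of $\phi$ and $\Delta_\infty\phi$ lie in $D(\mathsf L)$ and grow at most exponentially there. They give a convergent solution of the linearization of (3.1). Its mean-zero part vanishes by Proposition 3.4. By (3.2), $\dot c=0$ and $\phi$ is a multiple of $u^\circ$. Finally, $\mathsf n(\phi)=0$ gives $\phi=0$. ∎

## 4 Self-similar solutions in finite dimension

### 4.1 A dimension-free norm

We work on $K_0$ with the operator (2.1). The norm below involves the first $J=\lfloor d/8\rfloor$ time derivatives. This is the order at which the $L^2$ energy estimate acquires a favourable sign.

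For regular $f\in\dot X_b$, let $f_j=\partial_\tau^jf|_{\tau=1}/j!$. Homogeneity gives Euler's relation
$$s\,\partial_sf_j=2(b-j)f_j-2(j+1)f_{j+1}.\tag{4.1}$$
Put $\sigma=1+s$, $\nu_0=\frac14$, and $\nu_j=\frac54$ for $j\ge1$. Define
$$|f|_a^2=\iint\sigma^{2a-1}f^2\,d\theta\,ds,\qquad\|f_j\|=|f_j|_{2j-2b-\nu_j},\qquad[f_j]=\sup\sigma^{2j-2b}|f_j|,$$
$$\|f\|_*=\sum_{j\le J}\rho^j(j+1)^4\|f_j\|+\sum_{j\le J/2}\rho^j[f_j].$$

In a product, estimate the factor with fewer derivatives by $[\,\cdot\,]$. This gives $\|f\tilde f\|_*\le C\|f\|_*\|\tilde f\|_*$, with $C$ independent of $d$.

We fix $\rho>0$ so small that $u^\circ$, $1/u^\circ$, $w^\circ$ and $1/\zeta$ have bounded norms even for $J=\infty$. By Cauchy's estimates and interpolation, they are continuous in $\mu$ in this norm.

**Proposition 4.1.** *For large $d$ and regular $F\in\dot X_{\alpha-1}$,*
$$\|\mathcal GF\|_*+\|\Delta\mathcal GF\|_*\le C\|F\|_*,$$
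*with $C$ independent of $d$ and $\mu$. Suppose that $d_n\to\infty$, $\mu_n\in[-1,1]$ and $\|F^n\|_*\le1$. Then, along a subsequence, $\mathcal GF^n$ and $\Delta\mathcal GF^n$ converge in $\|\cdot\|_*$ to analytic functions.*

The proof is in Appendix B.

### 4.2 Proof of Theorem 1.2

Write (2.3) as $\Psi(F,c)=0$, where
$$\Psi(F,c)=\big(F-N(u)-cu/\zeta,\ \mathsf n(u)-1\big),\qquad u=\mathcal GF.$$
Let $\mathcal X\subset\dot X_{\alpha-1}$ be the completion of the regular functions on $K_0$ in $\|\cdot\|_*$. Set $F^\circ=(w^\circ)^2/u^\circ+c^\circ u^\circ/\zeta$ and $V^\circ=w^\circ/u^\circ$.

*Step 1 (consistency).* We claim that $(\mathcal GF^\circ,\Delta\mathcal GF^\circ)\to(u^\circ,w^\circ)$ in $\|\cdot\|_*$ as $d\to\infty$, uniformly in $\mu$. By Proposition 4.1 it suffices to identify the limit points.

A limit point differs from $u^\circ$ by an analytic solution $\sum_j\psi_j\tau^js^{2\alpha-2j}$ of $\partial_\tau\psi=\Delta_\infty^2\psi$. Its coefficients satisfy
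$$(j+1)\psi_{j+1}=(2j-2\alpha+g\mathsf L)(2j+1-2\alpha+g\mathsf L)\psi_j .$$
All the factors are invertible, so the series diverges unless it vanishes.

*Step 2 (invertibility).* With $\phi=\mathcal GF$, let
$$\Lambda(F,c)=\Big(F-2V^\circ\Delta\phi+\big((V^\circ)^2-c^\circ/\zeta\big)\phi-cu^\circ/\zeta,\ \ \mathsf n(\phi)\Big).$$
We claim that $\Lambda$ is bounded below on $\mathcal X\times\mathbb R$, uniformly for large $d$.

Otherwise there are $d_n\to\infty$, $\mu_n\to\mu$ and unit vectors $(F^n,c^n)$ whose images tend to zero. By Proposition 4.1, a subsequence of $(\phi^n,\Delta\phi^n,c^n)$ converges to an analytic solution of the linearized limit problem. This solution is zero by Theorem 3.1(c). The formula for $\Lambda$ then gives $F^n\to0$, a contradiction.

On $\dot X_{\alpha-1}\times\mathbb R$, the operator $\Lambda$ is a compact perturbation of the identity. By Lemma 2.1(c), preimages of regular data are regular. So $\Lambda$ is injective there, hence invertible. Its range in $\mathcal X\times\mathbb R$ is therefore dense, and it is invertible on that space too.

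*Step 3 (the solution on $K_0$).* On a ball of small radius $\gamma$ around $(F^\circ,c^\circ)$ in $\mathcal X\times\mathbb R$, Step 1 and the product estimate give $\|D\Psi-\Lambda\|\le C\gamma+o(1)$. Also $\Psi(F^\circ,c^\circ)=o(1)$.

For large $d$, the contraction principle gives a unique zero $(F_\mu,c_\mu)$ in a fixed ball, at distance $o(1)$ from its centre. In particular $\mathcal GF_\mu\asymp\zeta^\alpha$ and $c_{-1}>0>c_1$. By Lemma 2.1(c), $F_\mu$ is regular. As in Step 2, $D\Psi(F_\mu,c_\mu)$ is invertible on $\dot X_{\alpha-1}\times\mathbb R$.

Fix such a $d$. If $\mu_n\to\mu$, Lemma 2.1(b) gives a subsequence of the zeros converging in $\dot X_{\alpha-1}\times\mathbb R$. The limit is a regular zero for $\mu$, and it lies in the same ball by lower semicontinuity. By uniqueness, $(F_\mu,c_\mu)$ is continuous in $\mu$.

*Step 4 (thickening).* At $\delta=0$, the operator $\mathcal G$ takes values in functions of $(s,\theta,\tau)$. So $D\Psi(F_\mu,c_\mu)$ remains injective, and hence invertible, on functions on the whole product space.

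By Lemma 2.1(b) and the implicit function theorem, the zeros extend continuously to $(\mu,\delta)\in[-1,1]\times[0,\delta_0]$. For small $\delta>0$, the multiplier $c$ still has opposite signs at $\mu=\pm1$, so it vanishes for some $\mu$. On the corresponding convex cone $K=K_\delta$ we obtain
$$u_*=\mathcal GF_*,\qquad F_*=N(u_*)\in\dot X_{\alpha-1},\qquad u_*\asymp\zeta^\alpha .$$
Since $\zeta\asymp|x|^4+\tau$, this proves Theorem 1.2. ∎

## 5 Vacuum formation on a bounded domain

### 5.1 The linearized equation with faster decay

Let $V_*=\Delta u_*/u_*$ and $\mathcal T=N'(u_*)\mathcal G=(2V_*\Delta-V_*^2)\mathcal G$.

**Lemma 5.1.** *For some $\beta\in(\alpha,1/4)$, the operator $1-\mathcal T$ has a bounded right inverse on $X_{\beta-1}$.*

*Proof.* The operator $\mathcal T$ commutes with parabolic dilations. For $0<\operatorname{Re}\lambda<1/4$ we may therefore define $\hat{\mathcal T}(\lambda)$ on continuous functions in $\dot X_0$ by
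$$\mathcal T(\zeta^{\lambda-1}f)=\zeta^{\lambda-1}\hat{\mathcal T}(\lambda)f.$$
By Lemma 2.1(a), this is a holomorphic family of compact operators, and $\zeta^{i\operatorname{Im}\lambda}\hat{\mathcal T}(\lambda)f$ is uniformly $\frac14$-Hölder in $\log\zeta$. A shift by $\pi/|\operatorname{Im}\lambda|$ reverses its sign. Hence $\|\hat{\mathcal T}(\lambda)\|\le C|\operatorname{Im}\lambda|^{-1/4}$ on closed substrips.

By the analytic Fredholm theorem, $(1-\hat{\mathcal T})^{-1}$ has finitely many poles in each closed substrip. Choose $\beta$ so that none lies on $\operatorname{Re}\lambda=\beta$. Near this line, $\hat{\mathcal T}^5(1-\hat{\mathcal T})^{-1}$ is holomorphic and integrable on vertical lines. It is therefore the symbol of a convolution $\mathcal C$ in $\log\zeta$, acting on $\zeta^{1-\beta}F$, with exponentially decaying kernel.

The identity $(1-\mathcal T)\mathcal C=\mathcal T^5$ holds when $\zeta^{1-\beta}F$ is a trigonometric polynomial in $\log\zeta$. By bounded, locally uniform approximation it holds for all continuous $F\in X_{\beta-1}$. Thus $\sum_{n=0}^5\mathcal T^n+\mathcal C\mathcal T$ is a right inverse. ∎

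### 5.2 Proof of Theorem 1.1

Let $\Omega=K\cap B_1$, and let $Q=\Omega\times(0,T_0)$ with $T_0$ small. Split $Q$ into $Q_{\rm in}$, where $|x|<\frac14$, and its complement $Q_{\rm out}$. Let $\chi$ be a radial cutoff that equals $1$ on $B_{1/2}$ and is supported in $B_{3/4}$.

The unknowns are $f\in X_{\beta-1}$ and a bounded function $G$ supported in $Q_{\rm out}$. Put $F=F_*+f+G$ and $v=\mathcal GF$. Using the operators $P_k^\Omega$ of $\Omega$, define
$$\tilde u(\tau)=P_0^\Omega(T_0-\tau)\big[\chi v(T_0)+1-\chi\big]+\int_\tau^{T_0}P_0^\Omega(\tau'-\tau)F(\tau')\,d\tau',\qquad u=\tilde u-\tilde u(0,0).$$
Then $-\partial_\tau u+\Delta^2u=F$ on $Q$, with Neumann conditions. We must arrange that $F=N(u)$ there.

*Step 1 (linear estimates).* Let $\mathsf m=\|f\|+T_0^{1/2}\|G\|_\infty$. We claim that
$$\begin{aligned}&\|v-u_*\|_{X_\beta}+\|\Delta(v-u_*)\|_{X_{\beta-1/2}}\le C\mathsf m,\\&\zeta^{-\beta}|u-v|+|\Delta(u-v)|\le CT_0(1+\mathsf m)&&\text{on }Q_{\rm in},\\&|u-(\chi u_*+1-\chi)|\le C(T_0^{1/4}+\mathsf m),\quad|\Delta u|\le C(1+\mathsf m)&&\text{on }Q_{\rm out}.\end{aligned}\tag{5.1}$$
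Since $u$ and $v$ are affine in $(f,G)$, the corresponding bounds for differences hold without the constant terms.

The first line follows from Lemma 2.1 for $f$. For $G$ it follows from the kernel bounds, because $G$ acts only for a time $T_0$ and is supported away from the vertex.

For the second line, view $P_k(t)$ as a function of $\sqrt{-\Delta}$ and cut its Fourier transform off smoothly to $[-\frac18,\frac18]$. By finite propagation speed, the truncated operators on $\Omega$ and on $K$ agree at points $|x|\le\frac14$, and they depend only on data in $B_{1/2}$. The remainders have Schwartz seminorms $O(t^n)$ for every $n$.

Now $v$ satisfies Duhamel's formula on $K$ with the same data as $\tilde u$ in $B_{1/2}$. So $\tilde u-v$, its gradient, its Laplacian and its time derivative are $O(T_0(1+\mathsf m))$ on $Q_{\rm in}$. Since $u-v$ vanishes at $(0,0)$ and $\beta<1/4$, the second line follows.

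For the third line, $\chi v(T_0)+1-\chi$ satisfies the Neumann condition on $\partial\Omega$. Its Laplacian is bounded by $C(1+\mathsf m)(s^2+T_0)^{\alpha-1/2}$. The line then follows from (2.2) and the identity $P_0(t)-1=-\int_0^tP_1(t')\Delta\,dt'$.

*Step 2 (fixed point).* Using the right inverse from Lemma 5.1, we solve
$$\begin{aligned}G&=\mathbf 1_{Q_{\rm out}}\big(N(u)-N(v)\big),\\(1-\mathcal T)f&=\mathcal TG+\mathbf 1_Q\big(N(v)-N(u_*)-N'(u_*)(v-u_*)\big)+\mathbf 1_{Q_{\rm in}}\big(N(u)-N(v)\big).\end{aligned}$$
Consider the set $\|f\|\le T_0^{1/4}$, $\|G\|_\infty\le C_1$, with $C_1$ large and then $T_0$ small. On this set, (5.1) and $\beta>\alpha$ give $u\asymp v\asymp\zeta^\alpha$ on $Q$.

The image $(\tilde f,\tilde G)$ satisfies $\|\tilde G\|_\infty\le C_1$ and $\|\tilde f\|\le CC_1T_0^{1/2}$. For differences,
$$\|\delta\tilde G\|_\infty\le C\|\delta f\|+CT_0^{1/2}\|\delta G\|_\infty,\qquad\|\delta\tilde f\|\le CT_0^{1/4}\|\delta f\|+CT_0^{1/2}\|\delta G\|_\infty .$$
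The map is therefore a contraction for the norm $T_0^{-1/4}\|f\|+\|G\|_\infty$. Since $\mathcal T(f+G)=N'(u_*)(v-u_*)$, its fixed point satisfies $F=N(u)$ on $Q$.

*Step 3 (regularity).* By (2.2), the functions $u$ and $\Delta u$ are Lipschitz in $x$ and Hölder in $\tau$, locally uniformly for $\tau\in(0,T_0)$. The same is then true of $F$. Since $\|P_2^\Omega(t)\|_{L^\infty\to L^\infty}\le C/t$, the mild solution is a strong solution with $\Delta^2u$ bounded at each such time. It is smooth in the interior by Schauder theory.

Hence $u_0=u|_{\tau=T}$, with $T=T_0/2$, belongs to the smooth core. By [MSS, §4.1], $\mathsf S_tu_0=u|_{\tau=T-t}$ for $t<T$, and by continuity also for $t=T$. The estimate of the theorem is $u\asymp\zeta^\alpha$. ∎

## Appendix A. The choice of the cross-section

*Proof of Lemma 3.2.* Take
$$\log\varpi=-t_0(\theta-\pi/2)^2+2t_3\cos3\theta+2t_5\cos5\theta+\text{const}.$$
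When all three parameters vanish, $\mathsf L$ has spectrum $\{n^2\}$ and $\varphi=2\cos\theta$. The spectral condition holds nearby, and $\overline{\varphi^3}$ and $S$ depend smoothly on the parameters. For $t_3=t_5=0$ both vanish, by the symmetry $\theta\mapsto\pi-\theta$.

It suffices to show that $(t_3,t_5)\mapsto(\overline{\varphi^3},S)$ has invertible differential at the origin when $t_0=0$. The same then holds for small $t_0>0$, and we solve $(\overline{\varphi^3},S)=(\gamma,\mu\gamma)$ with $0<\gamma\ll t_0$. The resulting weights are strictly log-concave.

Neither $t_3$ nor $t_5$ changes $\lambda_1$ to first order. The variation of $\varphi$ in the direction $t_3$ contains $2\cos2\theta$, and it follows that $\partial_{t_3}\overline{\varphi^3}=8$. Counting frequencies gives $\partial_{t_5}\overline{\varphi^3}=0$. It remains to show that $\partial_{t_5}S\ne0$.

By linearity, consider the variation $e^{-5i\theta}$ of $\log\varpi$. Its conjugate contributes equally. Frequency zero can be reached in degree five only through the top frequencies. Write the top terms of $v_n,\omega_n$ as $(p_n,q_n)e^{in\theta}/n$. Write those of their variations as $(\dot p_n,\dot q_n)e^{-im\theta}/m$, where $m=5-n$.

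We have $p_1=1$ and $q_1=1+\xi'$. With all sums over $i+k=n$, (3.3) and the eigenvalue equation give
$$q_n=n\Big[(\xi'+n)p_n+\sum p_ip_k\Big],\qquad(\xi'+n)q_n-5\xi'^2p_n=-2\sum p_iq_k,$$
$$(n\xi'+m^2)\dot p_n-\dot q_n=m\Big[5p_n+2\sum p_i\dot p_k\Big],$$
$$(n\xi'+m^2)\dot q_n-5n\xi'^2\dot p_n=m\Big[5q_n+2\sum(p_i\dot q_k+\dot p_iq_k)\Big].$$
These are $2\times2$ linear systems over $\mathbb Q(\sqrt5)$. To four decimals, their solutions are:

| $n$ | $p_n$ | $q_n$ | $\dot p_n$ | $\dot q_n$ |
|---|---|---|---|---|
| 1 | 1 | 1.8090 | 1.3333 | 2.4120 |
| 2 | −0.7384 | −2.1482 | −0.3384 | −0.5174 |
| 3 | 0.5923 | 2.3382 | 0.1379 | 0.2546 |
| 4 | −0.4849 | −2.4077 | −0.0028 | 0.0577 |

Including the variation of the measure,
$$\tfrac12\partial_{t_5}S=5\xi'\sum_{i+k=5}p_i(2\dot p_k-p_k)+2\sum_{i+k=5}(p_i\dot q_k+\dot p_iq_k-p_iq_k).$$
The two terms equal $-0.237$ and $0.749$ to three decimals, so their sum is positive. ∎

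## Appendix B. Dimension-free estimates

*Proof of Proposition 4.1.* Let $\phi=\mathcal GF$ and $w=\Delta\phi$. Both are regular by Lemma 2.1, and
$$\Delta\phi_j=w_j,\qquad\Delta w_j=(j+1)\phi_{j+1}+F_j.\tag{B.1}$$
Each coefficient $f=\phi_j$ or $w_j$ is continuous at the vertex. So $sf_s\to0$ as $s\to0$, by (4.1). Regularity and (4.1) also justify the integrations by parts at infinity below. Primes denote $\partial_s$, and constants do not depend on $d$ or $j$.

*Step 1 (a Hardy inequality).* For $\psi=\sigma^af$,
$$\sigma^a\Delta f=\epsilon s\psi''+\Big(1-\frac{2\epsilon as}\sigma\Big)\psi'-\frac a\sigma\Big(1-\frac{\epsilon(a+1)s}\sigma\Big)\psi-\frac gs\mathsf L\psi .$$
Multiply by $-\psi$ and integrate against $\varpi\,d\theta\,ds$. The right side gives
$$\frac{1-\epsilon}2\psi(0)^2+\iint\Big[\epsilon s\psi'^2+\frac a\sigma\Big(1-\epsilon-\frac{\epsilon as}\sigma\Big)\psi^2+\frac gs\Gamma(\psi,\psi)\Big].$$
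Hence, if $\frac14\le a\le\frac{3d}{10}$ and $f=O(\sigma^{-a-1/4})$,
$$a|f|_a^2+\iint\sigma^{2a}\Big(\epsilon sf'^2+\frac{f_\theta^2}s\Big)\le\frac Ca|\Delta f|_{a+1}^2.\tag{B.2}$$
For $-1\le a\le0$, the spectral gap gives the same inequality for $\Pi f$, with the prefactors $a$ and $1/a$ replaced by $1$.

By (B.1) and (B.2), $j\|\phi_j\|\le C\|w_j\|$ for $1\le j\le J$, and
$$j\|w_j\|\le C\big(\|w_{j+1}\|+\|F_j\|\big),\qquad1\le j<J.\tag{B.3}$$

*Step 2 (the top derivative).* We show that
$$\|w_J\|\le CJ^{-1/2}\|F_J\|.\tag{B.4}$$
Drop the index $J$. Put $a=2J-2\alpha-\frac54$, $B=|w|_{a+1}$ and $D=|F|_{a+2}$. By (4.1),
$$\Delta w+(J-\alpha)\phi+\tfrac s2\phi'=F.\tag{B.5}$$
Since $\epsilon J$ is of order one, (B.2) gives
$$J^2|\phi|_a^2+\iint\sigma^{2a}s\,\phi'^2\le CB^2.$$
Therefore $|\Delta w|_a\le C(B+D)$. By (B.2) again, $|w|_{a-1}\le C(B+D)/J$. Interpolation yields
$$|w|_a\le CJ^{-1/2}(B+D).\tag{B.6}$$

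Test (B.5) with $\Theta\phi$. Here $\Theta=\chi_1\sigma^{2a+1}$, and $\chi_1$ increases smoothly from $0$ at $s=1$ to $1$ at $s=2$. With $k=\epsilon(s\Theta)'-\Theta$, we obtain
$$\iint\Big[\Theta w^2+w(2k\phi'+k'\phi)+\Big((J-\alpha)\Theta-\tfrac14(s\Theta)'\Big)\phi^2\Big]=\iint\Theta F\phi .$$
Because $\frac14(2a+2)=J-\alpha-\frac18$, the coefficient of $\phi^2$ is nonnegative, apart from the term containing $\chi_1'$. That term contributes $O(B^2/J^2)$. Because $2a+2=1/\epsilon+O(1)$,
$$|k|+J^{-1}\sigma|k'|\le C\sigma^{2a+1}(\epsilon+1/\sigma).$$
It follows that
$$B^2\le C\big(|w|_a^2+B|w|_a+B(B+D)/J\big).$$
Together with (B.6), this proves (B.4) for large $d$.

Now sum (B.3) and (B.4). The terms with large $j$ are absorbed, and the finitely many others follow by descending induction. We get
$$\sum_{1\le j\le J}\rho^j(j+1)^{9/2}\big(\|\phi_j\|+\|w_j\|\big)\le C\|F\|_*.\tag{B.7}$$

*Step 3 (uniform bounds).* Let $f$ be $\phi$ or $w$, of degree $b$. Let $1\le j\le J/2+1$ and $a=2j-2b-\nu_j$.

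By (B.2) and (4.1), both $\sigma^a\Pi f_j$ and its derivative in $\log s$ are controlled in $L^2(ds/s;H^1_\theta)$. This bounds $\sup_s\sigma^a\|\Pi f_j\|_{H^1}$.

The mean satisfies
$$\bar f_j'(s)=\frac1\epsilon\int_0^1t^{1/\epsilon-1}\,\overline{\Delta f_j}(ts)\,dt.\tag{B.8}$$
Minkowski's inequality gives $|\bar f_j'|_{a+1}\le C|\Delta f_j|_{a+1}$. With (B.2), it follows that $\sup\sigma^a|\bar f_j|\le C|\Delta f_j|_{a+1}$. Altogether,
$$\sup_s\sigma^a\|f_j\|_{H^1}\le C(j+1)\big(\|(\Delta f)_j\|+\|(\Delta f)_{j+1}\|\big).$$

It remains to remove the loss $\sigma^{\nu_j}$. For $s\le j+1$ it is at most $C(j+1)^{5/4}$. For $s\ge j+1$, the weights $\sigma^{2j}$ and $s^{2j}$ are comparable, and we integrate
$$(s^{2j-2b}f_j)'=-2(j+1)s^{2j-2b-1}f_{j+1},$$
whose right side decays at least like $s^{-7/4}$. Thus, for $1\le j\le J/2$,
$$\sup_s\sigma^{2j-2b}\|f_j\|_{H^1}\le C(j+1)^3\sum_{i=j}^{j+2}\|(\Delta f)_i\|.\tag{B.9}$$

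Next, $\|(\Delta w)_0\|\le C[\phi_1]+\|F_0\|$. So the same argument applies to $w_0$, and then to $\Pi\phi_0$. For the mean of $\phi_0$, use $\alpha\bar\phi_0=\bar\phi_1+\frac s2\bar\phi_0'$ and (B.8). Since $\|f_j\|\le C[f_j]$, the estimates (B.1), (B.7) and (B.9) prove the first assertion.

*Step 4 (compactness).* By (B.7) and (B.9), the indices $j\ge j_0$ contribute $O(j_0^{-1/2})$ to the norms of $\phi^n$ and $w^n$. So it suffices to prove compactness of each fixed $f_j$ in the norm $[\,\cdot\,]$.

By (B.9) and (4.1), the functions $s^{2j-2b}f_j$ are locally equicontinuous for $s>0$. They converge at the uniform rate $s^{-2}$ as $s\to\infty$.

Near $s=0$, the functions $\Delta f_j$ are uniformly bounded, so the means are uniformly Lipschitz by (B.8). The function $\psi(s)=\|\Pi f_j(s)\|_{L^2(\varpi)}$ vanishes at $0$. Where it is positive, it satisfies
$$\epsilon s\psi''+\psi'-\frac gs\psi\ge-C.$$
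Comparison with a multiple of $s$ gives $\psi\le Cs$. By interpolation with the $H^1$ bound, $\Pi f_j\to0$ uniformly as $s\to0$.

The Arzelà–Ascoli theorem now gives a convergent subsequence. Its limits satisfy $\sum_j\rho^j[f_j]<\infty$, so they are analytic. ∎
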